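\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{The optimal stability time for the NLS-Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\quad We determine, up to a power of a logarithm, how long all solutions of size $\epsilon$ of
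\[
i\partial_tu+\epsilon^\alpha\partial_x^2u=\Pi(|u|^2u),\qquad x\in\mathbb S^1,\qquad 0\le\alpha\le2,
\]
keep this size in $H^s$, for every $s>\frac12$, $s\neq1$. R.~Sun obtained the time $\epsilon^{-(4-\alpha)}$ and asked whether it is optimal. For $\alpha<2$, we extend it by a factor $|\ln\epsilon|^c$. Conversely, for every $\cK\ge2$, we construct a smooth solution whose norm is multiplied by $\cK$ before the time $\epsilon^{-(4-\alpha)}(\cK|\ln\epsilon|)^C$. For $\alpha=2$ the logarithm is not needed, so Sun's time is sharp.

\medskip
\noindent\textbf{Keywords}\quad NLS-Szeg\H{o} equation, growth of Sobolev norms, six-wave resonances, Arnold diffusion, Birkhoff normal form

\tableofcontents

\section{Introduction}

Let $\Pi$ be the Szeg\H{o} projector, which removes the negative Fourier modes of a function on $\mathbb S^1$. Let $H^s_+$ and $C^\infty_+$ be the images of $H^s$ and $C^\infty$ under $\Pi$. This paper is about the NLS-Szeg\H{o} equation
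\begin{equation}\label{eq0}
i\partial_tu+\partial_x^2u=\Pi(|u|^2u)
\end{equation}
and its version with small dispersion
\begin{equation}\label{eqa}
i\partial_tu+\epsilon^\alpha\partial_x^2u=\Pi(|u|^2u),\qquad 0<\epsilon\le1,\quad\alpha\ge0 .
\end{equation}
We write $u=\sum_{k\ge0}u_ke^{ikx}$, $\|u\|_{H^s}^2=\sum\langle k\rangle^{2s}|u_k|^2$ and $\|u\|_{\dot H^s}^2=\sum k^{2s}|u_k|^2$. Equation \eqref{eqa} has a continuous global flow on $H^s_+$ for each $s\ge\frac12$ \cite[Proposition 1.2]{Sun}. It conserves $\|u\|_{L^2}$, $\|u\|_{\dot H^{1/2}}$ and $\epsilon^\alpha\|u\|_{\dot H^1}^2+\frac12\|u\|_{L^4}^4$.

\subsection{Motivation}

Sun \cite{Sun} introduced \eqref{eqa} as a link between the cubic Schr\"odinger equation, whose solutions are bounded in all Sobolev spaces, and the cubic Szeg\H{o} equation of G\'erard--Grellier \cite{GG1,GG2}, which has turbulent solutions. The main theorem of \cite{Sun} states that, for $s>\frac12$, data of size $\epsilon\ll1$ in $H^s_+$ give solutions of size $\mathcal O(\epsilon)$ for
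\[
|t|\le a_s\epsilon^{-(4-\alpha)}\quad\text{if }0\le\alpha\le2,\qquad\qquad |t|\le a_s\epsilon^{-2}\quad\text{if }\alpha>2 .
\]
It also shows that the exponent is optimal when $\alpha>2$ and $s\ge1$. Optimality for $0\le\alpha\le2$ is left as an open problem \cite[Sections 1.2 and 3.2.4]{Sun}.

Take $\alpha=0$. The time $\epsilon^{-4}$ is the one at which six-wave resonances can act. However, the quartic part of the normal form is a definite quadratic form in the actions $|u_k|^2$, and it detunes a resonance as soon as a little energy has been exchanged. For Schr\"odinger equations on the circle with a nonzero cubic term, Bourgain \cite{Bo} and Bernier--Faou--Gr\'ebert \cite{BFG} used this term to prove that \emph{most} small and sufficiently regular data are stable during any power of $\epsilon^{-1}$. With a fixed finite number of modes, Nekhoroshev's theory would give the same for all data. On the other hand, Bourgain--Kaloshin \cite{BK} designed perturbations of quasi-convex systems for which long time stability fails once the dimension is logarithmic in the size of the perturbation. We show that such a failure occurs inside the given equation \eqref{eq0}, at nearly the largest possible speed.

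Arbitrarily large growth of Sobolev norms from small data is known for the cubic Schr\"odinger equation on $\mathbb T^2$: see Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT}, Guardia--Kaloshin \cite{GK} for time estimates, and Chen \cite{Ch} for unbounded orbits. On the circle, see Maspero--Murgante \cite{MM} for a fractional quasilinear equation, and Giuliani \cite{Gi} for equations chosen according to the desired growth. None of these constructions applies to \eqref{eq0}, whose four-wave resonances are trivial.

\subsection{Main results}

For $0\le\alpha\le2$ we set
\[
\lambda=1+(2-\alpha)|\ln\epsilon| .
\]
The first result extends the time interval of \cite{Sun} for all small data, and controls the actions as well as the norm.

\begin{theorem}\label{stab}
For every $s>\frac12$, there exist $c_s,\epsilon_s>0$ with the following property. Let $0\le\alpha<2$ and $\epsilon^{2-\alpha}\le\epsilon_s$, and let $u$ solve \eqref{eqa} with $\|u(0)\|_{H^s}\le\epsilon$. Then
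\[
\sum_{k\ge0}\langle k\rangle^{2s}\Big||u_k(t)|^2-|u_k(0)|^2\Big|\le\frac{\epsilon^2}{\lambda^{c_s}}\qquad\text{for}\qquad|t|\le\frac{\lambda^{c_s}}{\epsilon^{4-\alpha}} .
\]
In particular, $\|u(t)\|_{H^s}\le2\epsilon$ on this interval.
\end{theorem}

The second result shows that only the power of $\lambda$ could be improved.

\begin{theorem}\label{inst}
For every $s\in(0,\infty)\setminus\{\frac12,1\}$, there exists $C_s>0$ with the following property. For all $0\le\alpha\le2$, $0<\epsilon\le1$ and $\cK\ge2$, there are a solution $u$ of \eqref{eqa} with $u(0)\in C^\infty_+$ and a time $T$ such that
\[
2^{-s-2}\epsilon\le\|u(0)\|_{H^s}\le\epsilon,\qquad\|u(T)\|_{H^s}\ge\cK\epsilon,\qquad 0<T\le\frac{(\cK\lambda)^{C_s}}{\epsilon^{4-\alpha}} .
\]
\end{theorem}

The values $s=\frac12$ and $s=1$ must be excluded, since the conservation laws then give $\|u(t)\|_{H^s}\lesssim\epsilon$ for all $t$. Taking $\cK$ to be a small power of $\epsilon^{-1}$, we answer the question of \cite{Sun} in its whole range.

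\begin{cor}
Let $s>\frac12$, $s\ne1$, $0\le\alpha\le2$ and $\beta>0$. For $0<\epsilon\ll1$, equation \eqref{eqa} has a smooth solution with $\|u(0)\|_{H^s}\simeq\epsilon$ and
\[
\sup_{|t|\le\epsilon^{-(4-\alpha)-\beta}}\|u(t)\|_{H^s}\ge\epsilon^{1-\beta/(2C_s)}\gg\epsilon .
\]
\end{cor}

\begin{rem}
For $\alpha=2$ we have $\lambda=1$. So the bound $\mathcal O(\epsilon)$ fails on every time scale that is large compared with $\epsilon^{-2}$. For $\alpha=0$ and $\cK=\epsilon^{-2}$, we get solutions of \eqref{eq0} which go from size $\epsilon$ to size $\epsilon^{-1}$ in a time polynomial in $\epsilon^{-1}$.
\end{rem}

If $U$ solves \eqref{eq0}, then $u(t)=\epsilon^{\alpha/2}U(\epsilon^\alpha t)$ solves \eqref{eqa}. This reduces both theorems to the case $\alpha=0$, with $\epsilon^{1-\alpha/2}$ in place of $\epsilon$ and the same $\lambda$. From now on we only consider \eqref{eq0}.

Here is the mechanism behind Theorem \ref{inst}. A resonance with integer vector $\ell$ can move the vector $I$ of the actions in the direction $\ell$, but only while $\ell\cdot I$ is very small. Consider variables $r_n,\dots,r_0$, with $n\simeq|\ln\epsilon|$, related by the foldings $r_{j-1}=|r_j-2^j|$. As $r_n$ runs over the odd integers in $[1,2^{n+1}]$, each of the $2^n$ resulting points satisfies a full-rank subsystem of only $2n+1$ equations, namely $r_j\pm r_{j-1}=2^j$ and $r_0=1$. We realize each equation by a family of six-wave resonances, which together act as a periodic kick. The kicks can then push the system along the whole path without waiting. This motion drives a tree of resonances at higher frequencies, which changes the Sobolev norm.

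Several ingredients come from elsewhere. The quartic normal form is that of Kuksin--P\"oschel \cite{KP}, also used in \cite{Sun}. The resonances of the tree are those of Gr\'ebert--Thomann \cite{GT}. The kicks are treated as in the anti-integrable limit of Aubry--Abramovici \cite{AA}. Describing exponentially many pieces by repeated folding is an idea familiar from Ben-Tal--Nemirovski \cite{BN}. The proof of Theorem \ref{stab} uses the principle that a Lipschitz function is almost affine at most scales (see Dorronsoro \cite{Do}).

Section \ref{s2} computes the normal form of order six. Theorem \ref{stab} is proved in Section \ref{s3}. We construct the resonances in Section \ref{s4} and prove Theorem \ref{inst} in Section \ref{s5}. Section \ref{s6} contains a comparison with the NLS equation and the remaining questions.

\section{The Birkhoff normal form}\label{s2}

\subsection{The six-wave resonances}

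A monomial $\m=w_{a_1}w_{a_2}w_{a_3}\bar w_{b_1}\bar w_{b_2}\bar w_{b_3}$ is \emph{resonant} if $\sum a_i=\sum b_i=:\Sigma$ and $\sum a_i^2=\sum b_i^2$. In this case the polynomial $\prod(x-a_i)-\prod(x-b_i)$ is a constant $\Delta$, so that
\begin{equation}\label{Delta}
\Delta=(b_j-a_1)(b_j-a_2)(b_j-a_3),\qquad j=1,2,3 .
\end{equation}
We denote basis vectors by $[k]$ and attach to $\m$ the vector $\ell=\sum[a_i]-\sum[b_i]$. If $\Delta=0$, then $\ell=0$ and we call $\m$ \emph{trivial}. Otherwise the two triples have no common entry, $|\ell|_1=6$, and $\ell$ determines $\m$.

\begin{prop}\label{nf}
Let $s>\frac12$. There is a diffeomorphism $\Phi$ between neighborhoods of $0$ in $H^s_+$, given by a formula independent of $s$, which preserves smoothness and the $L^2$ norm, satisfies $\|\Phi^{\pm1}(v)-v\|_{H^s}\lesssim_s\|v\|_{H^s}^3$, and has the following property. Let $u$ solve \eqref{eq0}, let $\mu>0$, and define $w(\tau)$ by
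\begin{equation}\label{defw}
\big(\Phi^{-1}(u(t))\big)_k=\mu\,e^{-i(k^2+2\|u\|_{L^2}^2)t}\,w_k(\mu^2t).
\end{equation}
As long as $u$ is small in $H^s$, we have
\begin{equation}\label{eqw}
\dot w_k=i|w_k|^2w_k-i\mu^2\partial_{\bar w_k}Z(w)+\mathcal R_k,\qquad\|\mathcal R\|_{H^s}\lesssim_s\mu^4\|w\|_{H^s}^7 ,
\end{equation}
where $\mathcal R$ is continuous in $(\tau,w)$. Here $Z=\sum c(a,b)\,\m$ is a sum over the resonant pairs of ordered triples. Its coefficients are real and bounded, and for nontrivial monomials
\begin{equation}\label{coef}
c(a,b)=\frac1{18\Delta}\sum_{i,j:\ a_i+b_j>\Sigma}(b_j-a_i).
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{eq0} reads $i\partial_tu_k=\partial_{\bar u_k}H$, with
\[
H=H_2+\|u\|_{L^2}^4-\frac12\sum|u_k|^4+\sum_{\Omega\ne0}W_\Omega,\qquad H_2=\sum k^2|u_k|^2 .
\]
Here $W_\Omega=\frac12\sum u_{a_1}u_{a_2}\bar u_b\bar u_k$, the sum being over $a_1+a_2=b+k$ and $a_1^2+a_2^2-b^2-k^2=\Omega$. We use the bracket $\{F,G\}=-i\sum(\partial_{u_k}F\,\partial_{\bar u_k}G-\partial_{\bar u_k}F\,\partial_{u_k}G)$.

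Consider the homogeneous polynomials with bounded coefficients whose monomials conserve mass and momentum. This class is stable under brackets, because the contracted index is determined by the others. By Young's inequality, the vector fields of these polynomials are smooth and tame on $H^s_+$.

Put $W=\sum_{\Omega\neq0}W_\Omega$ and $\chi_4=\sum_{\Omega\ne0}iW_\Omega/\Omega$, so that $\{H_2,\chi_4\}=-W$. The time-one flow of $\chi_4$ removes $W$ and creates the sextic term $\frac12\{W-\sum|u_k|^4,\chi_4\}$. A second flow of the same kind removes the nonresonant part of this term, the divisors being nonzero integers. Let $\Phi$ be the composition of the two flows. By Taylor's formula,
\[
H\circ\Phi(v)=H_2(v)+\|v\|_{L^2}^4-\frac12\sum|v_k|^4+Z(v)
\]
up to a remainder whose vector field is $\mathcal O(\|v\|_{H^s}^7)$. Since $Z$ commutes with $H_2$ and with the mass, we get \eqref{eqw} for smooth solutions. The general case follows by continuity of the flow.

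It remains to compute $Z$. The bracket of $\sum|u_k|^4$ with $\chi_4$ has no resonant part. As $W_{-\Omega}=\overline{W_\Omega}$,
\[
Z=\frac12\sum_{\Omega\ne0}\frac i\Omega\{W_{-\Omega},W_\Omega\}=\sum_{k\ge0}\sum_{\Omega\ne0}\frac1\Omega\,|\partial_{\bar u_k}W_\Omega|^2 .
\]
The product of $u_{a_1}u_{a_2}\bar u_{b_3}$ with the conjugate of $u_{b_1}u_{b_2}\bar u_{a_3}$ occurs here with $k=\Sigma-a_3-b_3$ and $\Omega=-2(b_3-a_1)(b_3-a_2)$. For a nontrivial monomial, \eqref{Delta} gives $1/\Omega=-(b_3-a_3)/(2\Delta)$. Symmetrizing, we find
\[
c(a,b)=-\frac1{18\Delta}\sum_{a_i+b_j\le\Sigma}(b_j-a_i).
\]
This is \eqref{coef}, because $\sum_{i,j}(b_j-a_i)=0$.
\end{proof}

\subsection{The equations for the actions}

Let $I_k=|w_k|^2$. For a resonant monomial $\m$ with vector $\ell$, equation \eqref{eqw} gives
\begin{equation}\label{act}
\dot I_k=i\mu^2\sum c(a,b)\,\ell_k\,\m+2\,\mathrm{Re}(\bar w_k\mathcal R_k),\qquad
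\dot\m=i(\ell\cdot I)\,\m+\mathcal O(\mu^2\|w\|_{H^s}^{10}).
\end{equation}
Trivial monomials do not contribute to the first sum.

\section{Long time stability for small data}\label{s3}

We fix $s>\frac12$ and take $\mu=\epsilon\ll1$. A prime denotes the derivative in the slow time $\sigma=\epsilon^2\tau=\epsilon^4t$. We work on an interval where $\|w\|_{H^s}\le2$, and we put $\|I\|_*=\sum\langle k\rangle^{2s}|I_k|$ and $\delta=(2s-1)/4$.

\subsection{The high frequencies}

Let $k_1\ge k_2\ge k_3$ be the three largest indices of a nontrivial resonant monomial. Conservation of momentum gives $k_1\le3k_2$. We also have $k_1\le3k_3^2$. Indeed, if $k_1$ and $k_2$ are in the same triple, then $k_1^2\le3k_3^2$. Otherwise they are distinct, and $k_1\le k_1^2-k_2^2\le2k_3^2$. By Young's inequality, the nontrivial monomials satisfy
\[
\sum_{k_1>N}\langle k_1\rangle^{2s}|\m|\lesssim\|w\|_{H^s}^2\|w\|_{\ell^1}^3\sum_{3k^2>N}|w_k|\lesssim N^{-\delta}.
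\]
Hence, for every $N\ge1$,
\begin{equation}\label{trunc}
\|I'\|_*\lesssim1,\qquad\Big\|I'-i\sum_{k_1\le N}c(a,b)\,\m\,\ell\Big\|_*\lesssim N^{-\delta}+\epsilon^2,\qquad\m'=i\epsilon^{-2}(\ell\cdot I)\m+\mathcal O(1).
\end{equation}

\subsection{The drift of the actions}

\begin{lem}\label{drift}
There exists $c=c(s)>0$ such that, if $\|w\|_{H^s}\le2$ on $[\sigma_0,\sigma_0+l]$ and $l\le1$, then $\|I(\sigma_0+l)-I(\sigma_0)\|_*\lesssim\lambda^{-c}$.
\end{lem}

\begin{proof}
By \eqref{trunc}, we may assume that $l\ge\epsilon^{1/4}$. Denote the $\ell^2$ norm by $|\cdot|$. Let $g_\nu$ be obtained by averaging $I'$ on each of the $2^\nu$ dyadic subintervals of generation $\nu$. The increments of $(g_\nu)$ are orthogonal in $L^2(d\sigma/l;\ell^2)$, and $|I'|\lesssim1$. So, with $p=\lfloor\frac12|\ln\epsilon|^{1/2}\rfloor$, there is $\nu\in\{0,p,\dots,(p-1)p\}$ such that $\|g_{\nu+p}-g_\nu\|_{L^2(d\sigma/l)}\lesssim p^{-1/2}$.

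Let $J$ be an interval of generation $\nu$, let $g$ be the value of $g_\nu$ on $J$, and put
\[
\beta_J=2^{-p}|J|+\int_J|g_{\nu+p}-g|\,d\sigma .
\]
Then $\beta_J\ge2^{-p^2}l\ge\epsilon^{1/2}$ and $\sum_J\beta_J\lesssim l\,p^{-1/2}$. On $J$, the function $I$ is within $\mathcal O(\beta_J)$ of an affine function with slope $g$.

Consider a monomial with $\ell\cdot g\ne0$. Outside a subinterval of $J$ of length $\mathcal O(\beta_J/|\ell\cdot g|)$, we have $|\ell\cdot I|\ge\beta_J\ge\epsilon^{1/2}$. On the at most two remaining subintervals, we write $\m=\epsilon^2(\m'+\mathcal O(1))/(i\,\ell\cdot I)$ and integrate by parts. Their contribution to $\int\m$ is $\mathcal O(\epsilon)$. Thus $|\ell\cdot g|\,|\int_J\m|\lesssim\beta_J$, and \eqref{trunc} yields
\[
|J|\,|g|^2=\int_JI'\cdot g\,d\sigma\lesssim N^6\beta_J+|J|(N^{-\delta}+\epsilon^2).
\]
We sum over $J$ and take $N=p^{1/24}$. By the Cauchy--Schwarz inequality, $|I(\sigma_0+l)-I(\sigma_0)|\lesssim\lambda^{-c'}$ for some $c'>0$. Using \eqref{trunc} once more for the modes $k>N'$, we get
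\[
\|I(\sigma_0+l)-I(\sigma_0)\|_*\lesssim (N')^{2s+1}\lambda^{-c'}+(N')^{-\delta}+\epsilon^2 .
\]
It suffices to take for $N'$ a small power of $\lambda$.
\end{proof}

\subsection{End of the proof of Theorem \ref{stab}}

We have $\|w(0)\|_{H^s}\le1+\mathcal O(\epsilon^2)$. As long as $\|w\|_{H^s}\le2$, Lemma \ref{drift} gives $\|I(\sigma)-I(0)\|_*\lesssim(1+|\sigma|)\lambda^{-c}$. By continuity, this holds for all $|\sigma|\le\lambda^{c/3}$ when $\epsilon$ is small. The actions of $u$ differ from $\epsilon^2I$ by $\mathcal O(\epsilon^4)$ in the norm $\|\cdot\|_*$. The theorem follows with $c_s=c/3$. \qed

\section{A network of resonances}\label{s4}

We now fix $s\in(0,\infty)\setminus\{\frac12,1\}$. Theorem \ref{inst} will be deduced from the next statement.

\begin{prop}\label{main}
There exist $c_1,C_1>0$, depending on $s$, with the following property. Let $D$ and $n$ be integers such that $D\ge C_1$ and $C_1D\le n\le P:=2^D$. Then \eqref{eq0} has a nonzero smooth solution such that
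\[
\|u(0)\|_{H^s}\le2\|u(0)\|_{\dot H^s}\le P^{C_1}2^{-n},\qquad\|u(T)\|_{\dot H^s}\ge P^{c_1}\|u(0)\|_{H^s}
\]
for some $0<T\le P^{C_1}2^{4n}$.
\end{prop}

We use the parameters
\begin{equation}\label{par}
P\ll K\ll M\ll B\ll N\ll2^q .
\end{equation}
Each is a large fixed integer power of the preceding one, and the exponents are chosen from left to right. \emph{The constants $c,C$ below depend on $s$ only, and not on these exponents.} So we may use inequalities such as $P^C\le K^{1/2}$ or $M^C\le B$. We write $f\lessapprox g$ for $|f|\le2^{Cq}g$. The constant $C_1$ is chosen last, so that $n/q$ is as large as needed. We also put
\[
X=2^{n+q},\qquad2^L=BX,\qquad Q=2^{n-2}.
\]
The Euclidean norm is $|\cdot|$, and $\PP_V$ is the orthogonal projector onto $V$.

\subsection{The set of modes}

Let $\cT$ be the tree of binary words of length at most $D$, with root $\emptyset$. Let $\cT'$ be the set of words of length less than $D$. The children of $p\in\cT'$ are $p0$ and $p1$. Put $\cA=\cT'\times\{0,\dots,n\}$. We consider the following equations for $r\in\R^{\cA}$:
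\begin{equation}\label{constr}
r_{p,0}=1,\qquad r_{p,j}+r_{p,j-1}=2^j,\qquad r_{p,j}-r_{p,j-1}=2^j\qquad(p\in\cT',\ 1\le j\le n).
\end{equation}
We write each of them as $\kappa\cdot r=d$, and call $\cC$ the set of these pairs $(\kappa,d)$.

\medskip\noindent\emph{A simplicial complex.} We start from oriented circles with three edges each, glued at one common vertex:
\[
\gamma_{a,j}\quad(a\in\cA,\ 0\le j\le q),\qquad\qquad\gamma_{*,j}\quad(0\le j\le L).
\]
To \emph{attach a disc} along a closed path $v_1,\dots,v_l$ means to add new vertices $o,o_1,\dots,o_l$ and the triangles $v_jv_{j+1}o_j$, $v_{j+1}o_jo_{j+1}$ and $o_jo_{j+1}o$, with indices modulo $l$. We attach two kinds of discs.
\begin{itemize}
\item For $a\in\cA\cup\{*\}$ and each pair of consecutive circles, we attach a \emph{gear disc} along $\gamma_{a,j+1}\gamma_{a,j}^{-2}$. The circles and gear discs with a given $a$ form the \emph{chain} $a$. Its last circle is called its \emph{top}. The chain $*$ will serve as a clock.
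\item For $(\kappa,d)\in\cC$ and each integer $|m|<M$, we write $d+m=\sum_{j=0}^nd_j2^j$ with $d_j\in\{0,\pm1\}$. We attach a \emph{comb disc} along $\prod_a\gamma_{a,0}^{\kappa_a}\prod_j\gamma_{*,j}^{-d_j}$.
\end{itemize}
We then take the barycentric subdivision. From now on, vertices, edges and faces are those of the subdivision. Each vertex has a color $0$, $1$ or $2$, namely the dimension of the simplex whose barycenter it is. Each face has one vertex of each color, and three pairwise adjacent vertices always span a face. Edges are oriented towards the larger color.

In each comb disc, we choose one face containing the center $o$. This face and its three edges are called \emph{weak}. Any other face has at most one weak edge.

\medskip\noindent\emph{The modes.} The set $S$ of modes consists of the nodes of $\cT$ and of two symbols $e^+,e^-$ for each edge $e$. Since $q\le n\le P$, we have $|S|\le CP^3M\le M^2$. We identify the edge $e$ with the vector $[e^+]-[e^-]\in\R^S$, so that $1$-cycles become vectors of $\R^S$. A face is identified with its boundary. The faces of a disc are oriented so that their sum is the attaching path. Let $\Gamma_a$ be the top of the chain $a$, and let $\Lambda_0$ be the span of the faces of the gear discs.

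For $p\in\cT'$, put $g_p=(1-\PP_{\Lambda_0})\Gamma_{(p,n)}$. This vector is supported on the chain $(p,n)$. Among the edges of $\Gamma_{(p,n)}$, choose an edge $e_p$ on which the entry of $g_p$ has the largest modulus. We call $z_p=e_p^+$ a \emph{port}, and we denote by $v_p$ the endpoint of color $1$ of $e_p$. Finally, we put
\[
R_p=2[p0]+[p1]-2[p]-[z_p].
\]
Let $\mathcal L$ be the set of all the faces and all the $R_p$. Its elements other than the weak faces are called \emph{strong}. We define
\[
\Lambda_1=\Lambda_0+\mathrm{span}(R_p),\qquad\Lambda_2=\mathrm{span}(\text{strong vectors}),\qquad\Lambda=\Lambda_2+\mathrm{span}(\Gamma_a)_{a\in\cA\cup\{*\}} .
\]
Since $\gamma_{a,j+1}-2\gamma_{a,j}\in\Lambda_0$, the weak face $\ell$ with label $(\kappa,d,m)$ satisfies
\begin{equation}\label{weak}
\ell\equiv2^{-q}\sum_{a\in\cA}\kappa_a\Gamma_a-2^{-L}(d+m)\Gamma_*\pmod{\Lambda_2}.
\end{equation}
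In particular, $\mathcal L\subset\Lambda$.

\subsection{Choosing the frequencies}

Define $\beta_\emptyset=1$, $\beta_{p0}=\beta_p/3$ and $\beta_{p1}=4\beta_p/3$.

\begin{lem}\label{freq}
There are distinct integers $k_z\ge M$, $z\in S$, with the following properties.
\begin{enumerate}
\item We have $k_z\le M^C$ for $z\notin\cT$, and $\frac12\le k_p/(3^DN\beta_p)\le2$ for $p\in\cT$.
\item The nontrivial resonant monomials with all indices in $\{k_z\}$ are exactly those with vector $\pm\ell$, $\ell\in\mathcal L$.
\item The total coefficient $C_\ell$ of such a monomial in $Z$ satisfies $N^{-C}\le C_\ell\le C$. For a face, $C_\ell\ge M^{-C}$.
\end{enumerate}
\end{lem}

\begin{proof}
We introduce a variable $\nu_v$ for each vertex, and one more variable $k_\emptyset$. For an edge $e$ from $v$ to $v'$ whose colors differ by $j\in\{1,2\}$, and for $p\in\cT'$, we put
\[
k_{e^\pm}=\frac2j(\nu_{v'}-\nu_v)\pm j,\qquad k_{p0}=\frac{k_p+2k_{z_p}}3,\qquad k_{p1}=\frac{4k_p-k_{z_p}}3 .
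\]
Then $k_{e^+}-k_{e^-}=2j$ and $k_{e^+}^2-k_{e^-}^2=8(\nu_{v'}-\nu_v)$, so every face is resonant. The vector $R_p$ is resonant too. It corresponds to the triples
\begin{equation}\label{pattern}
(k,\ k+3b,\ k+3b),\qquad(k+b,\ k+b,\ k+4b),\qquad\text{where }k=k_{z_p},\ b=\tfrac13(k_p-k).
\end{equation}

Conversely, let $\ell\in\Z^S$ satisfy $0<|\ell|_1\le6$, and assume that the polynomial $\sum\ell_zk_z^2$ vanishes identically. We claim that $\pm\ell\in\mathcal L$.

Starting from the leaves, choose integers $c_p$ so that $\ell'=\ell-\sum c_pR_p$ vanishes at every node $p1$. Suppose that $\ell'$ is not zero on $\cT$, and take a deepest node in its support. If this node is $p0$, then $k_\emptyset\nu_{v_p}$ has a nonzero coefficient in $\sum\ell'_zk_z^2$. If it is the root, then $k_\emptyset^2$ has a nonzero coefficient. Both are impossible, so $\ell'=0$ on $\cT$. The coefficients of the products $\nu_v\nu_{v'}$ now give $\ell'_{e^+}+\ell'_{e^-}=0$ for every edge. The linear terms then show that $\ell'$ is a cycle. A nonzero integer cycle has $|\ell'|_1\ge6$, with equality only for a face, up to sign. This proves the claim if all the $c_p$ vanish.

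Otherwise, consider a deepest and a shallowest $p$ with $c_p\ne0$. The children of the first contribute at least $3$ to $|\ell|_1$, and the second contributes at least $2$. Moreover, $\ell_{e_p^+}+\ell_{e_p^-}=-c_p$, so the modes outside $\cT$ contribute at least $\sum|c_p|$. Hence they contribute exactly $1$, and $\sum|c_p|=1$. So $|\ell'|_1\le2$, which forces $\ell'=0$. The claim is proved.

Let $M_1=M^{20}$. The product of the polynomials $\sum\ell_zk_z^2$, over $0<|\ell|_1\le6$ with $\pm\ell\notin\mathcal L$, is nonzero and has degree less than $M_1$. So it does not vanish at some integer point such that $k_\emptyset\in[N,N+M_1]$ and
\[
\nu_v\in[0,M_1],\quad[2M_1,3M_1],\quad[20M_1,21M_1]\qquad\text{for $v$ of color }0,\ 1,\ 2\text{ respectively}.
\]
At this point, the $k_z$ are distinct, (2) holds, and $k_p=\beta_pN+\mathcal O(M^C)$.

We now apply \eqref{coef}. In \eqref{pattern} we have $b>k$, so only the two pairs $(k+3b,k+4b)$ contribute. The coefficient is $1/(36b^2)$. For a face, the triples are
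\[
(x-1,\ y-1,\ \tfrac{x+y}2+2),\qquad(x+1,\ y+1,\ \tfrac{x+y}2-2),
\]
with $x\in[2M_1,6M_1]$ and $y\in[34M_1,38M_1]$. Only the pair $(y-1,y+1)$ contributes. The coefficient is $1/(9\Delta)$, and $0<\Delta\le M^C$ by \eqref{Delta} with $b_j=y+1$. The number $C_\ell$ is this coefficient times the number of orderings of the triples.

Finally, we multiply all the $k_z$ by $3^D$. This makes them integers and divides the coefficients by $9^D$.
\end{proof}

We identify $z\in S$ with the frequency $k_z$. There is $\theta^*\in\R^S$ such that
\begin{equation}\label{star}
\ell\cdot\theta^*\in\pi+2\pi\Z\qquad\text{for all }\ell\in\mathcal L .
\end{equation}
Indeed, put $\theta^*_{e^+}=\pi$ for the edges joining the colors $0$ and $1$, and $0$ on the other modes outside $\cT$. Then adjust the entries $\theta^*_{p1}$ successively, starting from the root.

\subsection{Linear algebra}

\begin{lem}\label{riesz}
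Consider the family formed by the faces of the gear discs and the $\Gamma_a$. Any linear combination $\xi=\sum t_\ell\ell$ of this family satisfies $|t|\le C|\xi|$. If the $R_p$ are added to the family, then $|t|\le P^C|\xi|$. If all the strong vectors are added, then $|t|\le M^C|\xi|$.
\end{lem}

\begin{proof}
Different chains have disjoint sets of modes, so we consider one chain, with circles $\gamma_0,\dots,\gamma_l$. If two faces share an edge interior to a disc, their coefficients differ by an entry of $\xi$. Let $|\xi|_{(j)}$ be the norm of $\xi$ on the closed disc attached along $\gamma_{j+1}\gamma_j^{-2}$. This disc has a bounded number of faces, so their coefficients are all $t_j+\mathcal O(|\xi|_{(j)})$ for some number $t_j$. An edge of $\gamma_j$, $j<l$, gives
\[
2t_j-t_{j-1}=\mathcal O(|\xi|_{(j)}+|\xi|_{(j-1)}),
\]
where terms with index $-1$ are zero. By Young's inequality, $\sum t_j^2\le C|\xi|^2$. An edge of $\gamma_l$ then bounds the coefficient of the top.

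The entries of $\xi$ on $\cT$ involve only the coefficients $t_p$ of the $R_p$. They give $|t_\emptyset|\le|\xi_\emptyset|$, and $|t_p|\le|t_{p'}|+|\xi_p|$ if $p'$ is the parent of $p$. So $|t_p|\le P|\xi|$. We subtract $\sum t_pR_p$ and apply the first case.

In a comb disc, the weak face has coefficient zero. Crossing interior edges, we bound the other coefficients by $|S|\,|\xi|$. We subtract these faces and apply the second case.
\end{proof}

For $y\in\R^{\cA\cup\{*\}}$, Lemma \ref{riesz} shows that there are unique vectors
\[
\cH y\in\Lambda\cap\Lambda_2^\perp,\qquad\cH_1y\in\big(\Lambda_1+\mathrm{span}(\Gamma_a)\big)\cap\Lambda_1^\perp
\]
whose scalar product with each $\Gamma_a$ is $y_a$. Moreover, $c|y|\le|\cH_1y|\le P^C|y|$. The next lemma says that the comb discs have almost no effect on these vectors.

\begin{lem}\label{decay}
There is an absolute constant $c_0\in(0,1]$ such that, with $\rho=2^{-c_0q/2}$, we have $\|\cH-\cH_1\|\le M^C\rho^2$. In particular, $c|y|\le|\cH y|\le P^C|y|$.
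\end{lem}

\begin{proof}
We use the decay of inverses of band matrices, as in \cite{DMS}. Let $\partial$ be the matrix whose columns are the faces of the gear discs, so that $\PP_{\Lambda_0}=\partial(\partial^*\partial)^{-1}\partial^*$. An edge lies in at most three of these faces. With Lemma \ref{riesz}, this shows that the spectrum of $\partial^*\partial$ lies in a fixed interval $[c,C]$. Hence
\[
(\partial^*\partial)^{-1}=C^{-1}\sum_{j\ge0}(1-\partial^*\partial/C)^j,\qquad\|1-\partial^*\partial/C\|\le2^{-c_0}.
\]
The matrix $\partial^*\partial$ only couples faces in the same disc or in consecutive discs of a chain.

We have $\cH_1y=(1-\PP_{\Lambda_0})\xi$, where $\xi$ is a combination of the $R_p$ and the $\Gamma_a$ with $|\xi|\le P^C|y|$. The vector $\xi$ is supported on $\cT$ and on the tops. The comb discs are attached to circles at least $q$ steps away from the tops. So $\cH_1y$ is $\mathcal O(P^C\rho^2|y|)$ on these circles, and it vanishes inside the comb discs.

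Consequently, $\cH y-\cH_1y\in\Lambda$ is orthogonal to the $\Gamma_a$, and its scalar product with each strong vector is $\mathcal O(P^C\rho^2|y|)$. The last case of Lemma \ref{riesz} concludes the proof.
\end{proof}

By \eqref{par}, we may assume that $\rho^{-1}\ge N^C$.

\subsection{The path of the actions}

Let $F(\psi)=\sum_m\hat F(m)e^{im\psi}$ be the Fej\'er kernel, with $\hat F(m)=(1-|m|/M)_+$. We fix the amplitude $\mu$ and define the strength of $\ell\in\mathcal L$ by
\[
\mu^2=4^q(\rho X)^{-3},\qquad f_\ell(I)=2\mu^2C_\ell\prod_{z\in S}I_z^{|\ell_z|/2}.
\]
A family of numbers $(f_\ell)_{\ell\in\mathcal L}$ is called \emph{admissible} if
\begin{equation}\label{adm}
\begin{cases}
4^q\rho^{-1}\le f_\ell\le2^{5q}&\text{for strong }\ell,\\
|4^{-q}f_\ell-K\hat F(m)|\le B^{-1}&\text{for the weak face $\ell$ with label }(\kappa,d,m).
\end{cases}
\end{equation}

\begin{lem}\label{path}
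There exist $r^0,\dots,r^Q\in\Z^\cA$ and $I^\perp\in\Lambda^\perp$ such that the vectors
\[
\omega^h=\cH(2^qr^h,2^L),\qquad\bar I^h=I^\perp+\frac{|\omega^0|}{|\omega^h|}\,\omega^h
\]
have the following properties.
\begin{enumerate}
\item We have $1\le r^h_a\le2^{n+1}$ and $|r_a^{h+1}-r_a^h|\le2$. For all $\xi\in\R^\cA$,
\begin{equation}\label{span}
\sum_{(\kappa,d)\in\cC}\hat F(\kappa\cdot r^h-d)\,(\kappa\cdot\xi)^2\ge(n+1)^{-2}|\xi|^2 .
\end{equation}
\item If $|I-\bar I^h|\le2^n$, then $2^n\le I_z\le5B^2X$ for all $z\in S$, and $(f_\ell(I))$ is admissible.
\item If $|I-\bar I^0|\le2^n$ and $|\tilde I-\bar I^Q|\le2^n$, then $\sum k_z^{2s}\tilde I_z\ge P^c\sum k_z^{2s}I_z$.
\item Consider the pairs $(\ell,h)$ with $\ell\in\Z^S$, $|\ell|_1\le5$, $\sum\ell_z\ne0$ and $|\ell\cdot\bar I^h|\le3\cdot2^{n/2}$. Their number is $\lessapprox2^{n/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: two profiles on the tree.} For $U\in\R^\cT$, put $\mathcal N(U)=\sum\beta_p^{2s}U_p$. Let $U$ be the indicator function of the words containing no $1$. Going from the root to the leaves, add to $U$ the multiple of $R_p|_\cT$ that empties the node $p$. The result $V$ is nonnegative and supported on the leaves, and the multiples used are at most $D+1$.

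Emptying a node multiplies the contribution of its content to $\mathcal N$ by
\[
\Theta=\Big(\frac19\Big)^s+\frac12\Big(\frac{16}9\Big)^s .
\]
This is a strictly convex function of $s$, equal to $1$ at $s=\frac12$ and $s=1$. So $\Theta\ne1$. Since $9^{-s}\le\frac23\Theta$,
\[
\mathcal N(U)=\sum_{j=0}^D9^{-sj}\simeq1,\qquad\mathcal N(V)=\sum_{j=0}^D9^{-sj}\Theta^{D-j}\simeq\Theta^D .
\]
Let $(U^0,U^1)$ be $(U+\delta,V+\delta)$ if $\Theta>1$, and $(V+\delta,U+\delta)$ if $\Theta<1$. Here $\delta=P^{-C}$ is so small that
\begin{equation}\label{gain}
\mathcal N(U^1)\ge P^c\mathcal N(U^0).
\end{equation}
Both profiles satisfy $U^j_p\ge\delta$ and $2U^j_{p0}+U^j_{p1}-2U^j_p\ge\delta$. Also $U^1-U^0=R^*|_\cT$, where $R^*$ is a combination of the $R_p$ with $|R^*|\le P^C$.

\emph{Step 2: the folded path.} By Lemma \ref{riesz}, $\Gamma_{(p,n)}\cdot g_p=|g_p|^2\ge c$. The choice of the port therefore gives $|R_p\cdot g_p|\ge c$, while $R_p\cdot g_{p'}=0$ for $p'\ne p$. So there are numbers $|t_p|\le P^C$ such that
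\[
\xi^*=(1-\PP_{\Lambda_0})R^*+\sum t_pg_p
\]
is orthogonal to all the $R_p$. Then $\xi^*=\cH_1y^*$, where $|y^*|\le P^C$ and only the entries $y^*_{p,n}$ can be nonzero. Moreover, $\xi^*|_\cT=U^1-U^0$. We define
\[
r^h_{p,n}=2^n+1+2\Big\lfloor\frac{h\,y^*_{p,n}}{1+|y^*|}\Big\rfloor,\qquad r^h_{p,j-1}=|r^h_{p,j}-2^j|,\qquad J=\frac X{2(1+|y^*|)} .
\]
By descending induction, $r^h_{p,j}$ is odd and lies in $[1,2^{j+1}]$. Thus $r^h_{p,0}=1$, and for each $j\geq1$ one of the two equations of level $j$ in \eqref{constr} holds. The left side of \eqref{span} is therefore at least $\sum_p\big(\xi_{p,0}^2+\sum_j(\xi_{p,j}\pm\xi_{p,j-1})^2\big)$ for some signs. This gives (1).

We have $|\omega^h-\omega^0|\le P^CX$ and $cBX\le|\omega^h|\le P^CBX$. Hence $|\omega^0|/|\omega^h|=1+\mathcal O(P^C/B)$. The vector $\cH_1y$ vanishes on the weak edges. Its restriction to $\cT$ depends only on the $y_{p,n}$, because the other chains share no mode with the $R_p$ or with the chains $(p,n)$. By Lemma \ref{decay}, we obtain
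\begin{equation}\label{om}
\begin{gathered}
\omega^h=\mathcal O(M^C\rho^2BX)\ \text{ on the weak edges},\qquad\omega^h=\mathcal O(P^CX)\ \text{ on }\cT,\\
\frac{|\omega^0|}{|\omega^h|}\omega^h-\omega^0=\frac hQ\,J(U^1-U^0)+\mathcal O(P^CX/B)\ \text{ on }\cT .
\end{gathered}
\end{equation}

\emph{Step 3: the vector $I^\perp$.} On $\cT$, we put $I^\perp=JU^0-\omega^0$. The value at $z_p$ is determined by $R_p\cdot I^\perp=0$, and is $\mathcal O(P^CX)$. The value at $e_p^-$ is $B^2X$. Choose a function $\varphi$ on the vertices, supported on the $v_p$, such that the relation
\[
I^\perp_{e^+}-I^\perp_{e^-}=\varphi(v')-\varphi(v)\qquad(e\text{ from $v$ to }v')
\]
holds for the edges $e_p$. We impose this relation on all the other edges too. On the edges of a weak face $\ell$, both entries are taken equal to
\[
A_\ell=\rho X\big(K\hat F(m)/(2C_\ell)\big)^{1/3}\in[M^{-C}\rho X,\,M^C\rho X].
\]
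On each remaining edge, the smaller entry is taken equal to $B^2X$. Then $I^\perp$ is orthogonal to all cycles and to all the $R_p$, so $I^\perp\in\Lambda^\perp$.

The constant vector $\mathbf 1$ also lies in $\Lambda^\perp$. We add $\varkappa\mathbf 1$ to $I^\perp$, with $\varkappa\in[0,2^n]$. A given pair $(\ell,h)$ is counted in (4) only when $\varkappa$ lies in an interval of length at most $6\cdot2^{n/2}$. There are at most $C|S|^5\,2^n$ pairs. Averaging over $\varkappa$, we find a value for which (4) holds.

\emph{Step 4: proof of (2) and (3).} Let $|I-\bar I^h|\le2^n$, and note that $2^n\le\rho^2X$. We use \eqref{om} and $R_p\cdot\bar I^h=0$.
\begin{itemize}
\item On $\cT$, we have $I=J\big((1-\frac hQ)U^0+\frac hQU^1\big)+\mathcal O(P^CX/B)$. Hence $P^{-C}X\le I_z\le P^CX$ on $\cT$ and at the ports.
\item On a weak face $\ell$, we have $I_z=A_\ell(1+\mathcal O(M^CB\rho))$.
\item On all the other modes, $\frac12B^2X\le I_z\le5B^2X$.
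\end{itemize}
For a weak face, it follows that $f_\ell(I)=4^qK\hat F(m)(1+\mathcal O(M^CB\rho))$. A strong vector involves at most one weak edge, so
\[
N^{-C}4^q\rho^{-2}\le f_\ell(I)\le CB^64^q\rho^{-3}.
\]
This proves (2). The modes outside $\cT$ contribute at most $M^CB^2X$ to $\sum k_z^{2s}I_z$. Those of $\cT$ contribute at least $P^{-C}N^{2s}X$, which is larger. So (3) follows from \eqref{gain} and Lemma \ref{freq}(1).
\end{proof}

\section{Optimality of the time interval}\label{s5}

\subsection{A shadowing result}

Let $\hat\Gamma_a=(1-\PP_{\Lambda_2})\Gamma_a$. For $\vartheta\in\Lambda$, we use the linear coordinates
\[
\zeta=\PP_{\Lambda_2}\vartheta,\qquad x_a=2^{-q}\,\hat\Gamma_a\cdot\vartheta\quad(a\in\cA),\qquad\psi=2^{-L}\,\hat\Gamma_*\cdot\vartheta .
\]
Thus $\vartheta=\zeta+\cH(2^qx,2^L\psi)$. The Gram matrix of the $\hat\Gamma_a$ is $(\cH^*\cH)^{-1}$. By Lemma \ref{decay}, its block $G$ indexed by $\cA$ satisfies $P^{-C}\le G\le C$. Let
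\[
\mathcal B=\{\eta\in\Lambda:\ \psi(\eta)=0,\ |\eta|\le2^{n/2}\}.
\]
In the next statement, the coefficients and the error may depend on the initial velocity in any continuous way. This will allow us to apply it to the partial differential equation.

\begin{prop}\label{shadow}
Let $f_\ell(\tau,\eta)\in\R$ and $\mathcal E(\tau,\eta)\in\Lambda$ be continuous on $[0,2^{n+1}]\times\mathcal B$. Assume that $(f_\ell)$ is admissible and $|\mathcal E|\le1$ everywhere. Then there is $\eta\in\mathcal B$, with $|\eta|\lessapprox1$, for which the solution of
\begin{equation}\label{newton}
\ddot\vartheta=\sum_{\ell\in\mathcal L}f_\ell(\tau,\eta)\sin(\ell\cdot\vartheta)\,\ell+\mathcal E(\tau,\eta),\qquad\vartheta(0)=0,\quad\dot\vartheta(0)=\omega^0+\eta,
\end{equation}
behaves as follows. The coordinate $\psi$ reaches $2\pi Q$ at a time $\tau_*\le2^{n+1}$, and on $[0,\tau_*]$
\begin{equation}\label{follow}
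\tfrac12\le\dot\psi\le2,\qquad|\dot\vartheta-\dot\psi\,\omega^{h(\tau)}|\lessapprox1,\qquad\text{where }h(\tau)=\lfloor\psi(\tau)/2\pi\rfloor .
\end{equation}
\end{prop}

\begin{proof}
For strong $\ell$ we have $\ell\cdot\vartheta=\ell\cdot\zeta$. For weak $\ell$, \eqref{weak} gives
\[
\ell\cdot\vartheta=\kappa\cdot x-(d+m)\psi+\ell\cdot\zeta .
\]
We modify \eqref{newton} in two ways. In the strong terms, we replace $\sin y$ by $y\max(\frac{\sin y}y,\frac12)$. In the weak terms, we replace $\zeta$ by its nearest point in the ball of radius $1/B$. Nothing changes when $|\zeta|\le1/B$. The modified equation is globally Lipschitz, so its solution exists on $[0,2^{n+1}]$ and is continuous in $\eta$. Steps 1 to 3 concern this solution, for an arbitrary $\eta\in\mathcal B$.

\emph{Step 1: the strong directions.} Projecting onto $\Lambda_2$, we get $\ddot\zeta=\mathsf A(\tau,\eta)\zeta+g(\tau,\eta)$, with $\mathsf A$ and $g$ continuous and $\mathsf A$ symmetric. By \eqref{adm} and Lemma \ref{riesz},
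\[
\mathsf A\ge M^{-C}4^q\rho^{-1},\qquad\|\mathsf A\|\lessapprox1,\qquad|g|\le M^C4^q .
\]
Let $\tilde\zeta$ solve the same linear equation with $\tilde\zeta(0)=\tilde\zeta(2^{n+1})=0$. Since $\mathsf A>0$, it exists, is unique, and is continuous in $\eta$. At a maximum of $|\tilde\zeta|$ we have $\tilde\zeta\cdot\ddot{\tilde\zeta}\le0$. Therefore
\begin{equation}\label{zeta}
|\tilde\zeta|\le M^C\rho\le1/B,\qquad\text{and then}\qquad|\ddot{\tilde\zeta}|+|\dot{\tilde\zeta}|\lessapprox1 .
\end{equation}

\emph{Step 2: the kicked equation.} The strong terms do not act on $x$ or $\psi$. For weak $\ell$, \eqref{weak} gives
\[
\hat\Gamma_a\cdot\ell=2^{-q}\big((G\kappa)_a+\mathcal O(1/B)\big),\qquad\hat\Gamma_*\cdot\ell=\mathcal O(2^{-q}).
\]
We also have $\sum_m\hat F(m)\sin(y-m\psi)=F(\psi)\sin y$. So \eqref{adm} yields
\[
\ddot x=KF(\psi)\,G\sum_{\cC}\kappa\sin(\kappa\cdot x-d\psi)+\mathcal O(M^C/B),\qquad|\ddot\psi|\le2^{-n}M^C/B .
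\]
Since $\dot\psi(0)=1$, we get $\dot\psi=1+\mathcal O(M^C/B)$ and $|\dot x|\le2^nM^C$ on the whole interval. In particular, $\tau_*$ exists. We take $\psi$ as the time variable and denote $d/d\psi$ by a prime. As $x''=(\ddot x-x'\ddot\psi)/\dot\psi^2$,
\begin{equation}\label{kick}
x''=KF(\psi)\,G\sum_{\cC}\kappa\sin(\kappa\cdot x-d\psi)+\mathcal O(1).
\end{equation}
Recall that $F\ge0$, $\int_{-\pi}^\pi F=2\pi$ and $\int_{-\pi}^\pi|y|F(y)\,dy\le CM^{-1/2}$. Hence $x'$ varies by at most $KP^C$ over each period.

\emph{Step 3: the discrete equation.} We put
\[
\xi_h=x|_{\psi=2\pi h}-2\pi\sum_{j<h}r^j,\qquad\mathsf B_h=4\pi^2KG\sum_{\cC}\hat F(\kappa\cdot r^h-d)\,\kappa\otimes\kappa,
\]
and $\varepsilon_h=\xi_{h+1}-2\xi_h+\xi_{h-1}-\mathsf B_h\xi_h$ for $0<h<Q$. By \eqref{span}, $\|\mathsf B_h^{-1}\|\le P^C/K$. We claim that
\begin{equation}\label{claim}
|\xi_{h-1}|,\,|\xi_h|\le K^{-1/2}\quad\Longrightarrow\quad|\varepsilon_h|\le P^2\ \text{ and }\ |x'-r^h|\le KP^C\text{ for }|\psi-2\pi h|\le2\pi .
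\end{equation}
The bound on $x'$ holds because its mean over the first of these two periods is $r^{h-1}+\mathcal O(1)$. Thus, at $\psi=2\pi h+y$ with $|y|\le\pi$,
\[
\kappa\cdot x-d\psi\equiv\kappa\cdot\xi_h+(\kappa\cdot r^h-d)y+\mathcal O(KP^C|y|)\pmod{2\pi}.
\]
We insert \eqref{kick} in the identity
\[
\xi_{h+1}-2\xi_h+\xi_{h-1}+2\pi(r^h-r^{h-1})=\int_{-2\pi}^{2\pi}(2\pi-|y|)\,x''(2\pi h+y)\,dy .
\]
The weight vanishes at the two neighboring kicks $y=\pm2\pi$. So the integral equals
\[
4\pi^2KG\sum_\cC\hat F(\kappa\cdot r^h-d)\,\kappa\sin(\kappa\cdot\xi_h)+\mathcal O(1+K^2P^CM^{-1/2})=\mathsf B_h\xi_h+\mathcal O(1).
\]
In the last equality we used $KP^C|\xi_h|^3\le1$. Since $|r^h-r^{h-1}|\le CP$, the claim follows.

Let $\tilde\varepsilon_h$ be the nearest point to $\varepsilon_h$ in the ball of radius $P^2$. By the contraction principle in the supremum norm, the problem
\[
\tilde\xi_h=\mathsf B_h^{-1}\big(\tilde\xi_{h+1}-2\tilde\xi_h+\tilde\xi_{h-1}-\tilde\varepsilon_h\big),\qquad\tilde\xi_0=\tilde\xi_Q=0,
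\]
has a unique solution. It is continuous in $\eta$ and satisfies $|\tilde\xi_h|\le P^C/K\le K^{-1/2}$.

\emph{Step 4: the choice of $\eta$.} Since $x'(0)=r^0+x(\eta)$, we have $\xi_1=2\pi x(\eta)+\mathcal O(KP^C)$. Hence the continuous map
\[
\eta\longmapsto\dot{\tilde\zeta}(0)+\cH\Big(2^q\Big(x(\eta)+\frac{\tilde\xi_1-\xi_1}{2\pi}\Big),\,0\Big)
\]
takes values of norm $\lessapprox1$, and it sends $\mathcal B$ into itself. By Brouwer's theorem, it has a fixed point.

At this point, $\dot\zeta(0)=\dot{\tilde\zeta}(0)$ and $\xi_1=\tilde\xi_1$. The first equality gives $\zeta=\tilde\zeta$. By \eqref{zeta}, our solution therefore solves the unmodified equation \eqref{newton}. The second equality and \eqref{claim} give, by induction, $\varepsilon_h=\tilde\varepsilon_h$ and $\xi_h=\tilde\xi_h$ for all $h$. Finally, \eqref{follow} follows from $\dot\vartheta=\dot\zeta+\dot\psi\,\cH(2^qx',2^L)$, \eqref{zeta} and \eqref{claim}.
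\end{proof}

\subsection{Proof of Proposition \ref{main}}

\subsubsection{The choice of the initial datum}

For $\eta\in\mathcal B$, we define
\[
w_z(0)=(\bar I^0_z+\eta_z)^{1/2}e^{i\theta_z^*}\quad(z\in S),\qquad w_k(0)=0\quad(k\notin S).
\]
Let $u$ solve \eqref{eq0} with $u(0)=\Phi(\mu w(0))\in C^\infty_+$. We have $2^{-Cq}\le2^{3n}\mu^2\le2^{Cq}$, so $\|u(0)\|_{H^1}\lessapprox2^{-n}$. By conservation of mass and energy, this bound holds at all times. Proposition \ref{nf} therefore applies globally in $H^1$, and
\begin{equation}\label{sizes}
\|w\|_{H^1}\lessapprox2^{n/2},\qquad\|\mu^2\partial_{\bar w}Z\|_{H^1}\lessapprox2^{-n/2},\qquad\|\mathcal R\|_{H^1}\lessapprox2^{-5n/2}.
\end{equation}
From now on, $I=(|w_z|^2)_{z\in S}$ and $Y=\sum_{k\notin S}|w_k|^2$. We put
\[
b_z=\frac{\mathrm{Im}\big(\bar w_z(\dot w_z-iI_zw_z)\big)}{\max(I_z,1)},\qquad\theta(\tau)=\int_0^\tau(I+b),\qquad E(\tau)=\int_0^\tau e^{\tau'-\tau}b(\tau')\,d\tau' .
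\]
As long as all the $I_z$ are at least $1$, we have $w_z=I_z^{1/2}e^{i(\theta^*_z+\theta_z)}$. The function $\vartheta=\PP_\Lambda(\theta-E)$ is of class $C^2$, with
\begin{equation}\label{vt}
\dot\vartheta=\PP_\Lambda(I+E),\qquad\ddot\vartheta=\PP_\Lambda(\dot I+b-E),\qquad\vartheta(0)=0,\quad\dot\vartheta(0)=\omega^0+\eta .
\end{equation}
We define
\[
f_\ell=f_\ell(I(\tau)),\qquad\mathcal E=\ddot\vartheta-\sum_{\ell\in\mathcal L}f_\ell\sin(\ell\cdot\vartheta)\,\ell .
\]
These functions are continuous in $(\tau,\eta)$. We truncate them, replacing each $f_\ell$ by the nearest point of the interval \eqref{adm}, and $\mathcal E$ by the nearest point of the unit ball. Proposition \ref{shadow}, applied to the truncated functions, provides $\eta$, $\tau_*$ and $h(\tau)$. We fix this $\eta$. On any interval $[0,\tau_1]\subset[0,\tau_*]$ where the truncations have no effect, our $\vartheta$ coincides with the solution of \eqref{newton}, and so satisfies \eqref{follow}.

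\subsubsection{The bootstrap argument}

Assume that, on some interval $[0,\tau_1]\subset[0,\tau_*]$,
\begin{equation}\label{boot}
Y\le2^{n/4},\qquad|I-\bar I^{h(\tau)}|\le2^{3n/8}.
\end{equation}
We shall prove that, on the same interval,
\begin{equation}\label{better}
Y\lessapprox2^{n/8},\qquad|I-\bar I^{h(\tau)}|\lessapprox2^{n/4}.
\end{equation}
We have $Y(0)=0$, $|\eta|\lessapprox1$ and $|\bar I^{h+1}-\bar I^h|\lessapprox1$. Since $n/q$ is large, it will follow by continuity that \eqref{boot} holds on all of $[0,\tau_*]$.

\medskip\noindent\emph{The truncations have no effect.} Call a factor of a monomial \emph{outer} if its index is not in $S$. Let $\Sigma_j$ be the sum of $\mu^2|\m|$ over the resonant monomials with at least $j$ outer factors. We use Young's inequality, \eqref{sizes}, and the bound $\sum_{k\notin S}|w_k|\lesssim Y^{1/4}\|w\|_{H^1}^{1/2}$. They give
\begin{equation}\label{outer}
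\begin{gathered}
\Sigma_0\lessapprox1,\qquad\Sigma_1\lessapprox2^{-n/2}Y^{1/2}\le2^{-3n/8},\\
\Sigma_2\lessapprox2^{-n}Y\le2^{-3n/4},\qquad\Sigma_3\lessapprox2^{-5n/4}Y^{5/4}\le2^{-15n/16}.
\end{gathered}
\end{equation}
By Lemma \ref{path}(2), the family $(f_\ell)$ is admissible and $I_z\ge2^n$. Hence $|b|+|E|\lessapprox2^{-n}$. By Lemma \ref{freq} and \eqref{star}, the monomials with no outer factor contribute exactly
\begin{equation}\label{inner}
\sum_{\ell\in\mathcal L}f_\ell\sin(\ell\cdot\theta)\,\ell\ \in\Lambda
\end{equation}
to $\dot I$ in \eqref{act}. So \eqref{vt} and \eqref{outer} give $|\mathcal E|\lessapprox2^{-3n/8}$. The truncations thus have no effect, and \eqref{follow} yields
\begin{equation}\label{dir}
|\PP_\Lambda I-\dot\psi\,\omega^{h(\tau)}|\lessapprox1 .
\end{equation}

\medskip\noindent\emph{The outer modes.} Call a resonant monomial \emph{exceptional} if it has exactly one outer factor, or exactly two which belong to the same triple. Its outer indices are then determined by the other indices, through the two resonance relations. So there are $\lessapprox1$ exceptional monomials. We claim that each of them satisfies
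\begin{equation}\label{osc}
\Big|\int_0^\tau\mu^2\m\Big|\lessapprox2^{n/8},\qquad\tau\le\tau_1 .
\end{equation}
Put $\Omega=\sum_k\ell_k|w_k|^2$. By \eqref{act}, we have $|\mu^2\dot\m-i\Omega\mu^2\m|\lessapprox2^{-n}$ and $|\dot\Omega|\lessapprox1$. By \eqref{boot},
\[
\Omega=\ell|_S\cdot\bar I^{h(\tau)}+\mathcal O(2^{3n/8}),
\]
and the entries of $\ell|_S$ have a nonzero sum. Each value of $h$ is kept for a time at most $4\pi$. So, by Lemma \ref{path}(4), the set of times at which $|\Omega|\le2^{1+n/2}$ has measure $\lessapprox2^{n/2}$.

Let $\chi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. By \eqref{outer}, the integral of $\chi(2^{-n/2}\Omega)\mu^2\m$ is $\lessapprox2^{n/2}2^{-3n/8}=2^{n/8}$. The rest of the integrand is $\phi(\Omega)\,\Omega\mu^2\m$, where $\phi(\Omega)=(1-\chi(2^{-n/2}\Omega))/\Omega$ satisfies $|\phi|\lesssim2^{-n/2}$ and $|\phi'|\lesssim2^{-n}$. We replace $\Omega\m$ by $-i\dot\m$ and integrate by parts. This part contributes $\lessapprox2^{-3n/8}$, which proves \eqref{osc}.

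A monomial contributes to $\dot Y$ only if it is exceptional or has at least three outer factors. Hence \eqref{sizes}, \eqref{outer} and \eqref{osc} give $Y\lessapprox2^{n/8}+2^{n/16}$. This is the first half of \eqref{better}.

\medskip\noindent\emph{The inner modes.} Since \eqref{inner} lies in $\Lambda$, the same estimates give
\begin{equation}\label{perp}
|\PP_{\Lambda^\perp}I-I^\perp|\lessapprox2^{n/8}+2^n2^{-3n/4}\lessapprox2^{n/4}.
\end{equation}
If $\mathcal R$ were zero, \eqref{eqw} would conserve $-\frac12\sum|w_k|^4+\mu^2Z(w)$. By \eqref{sizes}, the derivative of this quantity is therefore $\lessapprox2^{3n/2}2^{-5n/2}=2^{-n}$. Since $\mu^2Z\lessapprox1$, we obtain
\[
\big||I|^2-|I(0)|^2\big|\lessapprox1+Y^2\lessapprox2^{n/2}.
\]
We combine this with \eqref{perp}, $|I^\perp|\lessapprox2^n$ and $|\omega^0|\ge2^n$, to get $\big||\PP_\Lambda I|-|\omega^0|\big|\lessapprox2^{n/4}$. This determines the length of $\PP_\Lambda I$, and \eqref{dir} determines its direction. Therefore
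\[
\Big|\PP_\Lambda I-\frac{|\omega^0|}{|\omega^{h(\tau)}|}\,\omega^{h(\tau)}\Big|\lessapprox2^{n/4}.
\]
Together with \eqref{perp}, this completes the proof of \eqref{better}.

\subsubsection{The growth of the norm}

We have $h(\tau_*)=Q$. By \eqref{boot} and Lemma \ref{path}(3),
\[
\sum_{z\in S}k_z^{2s}|w_z(\tau_*)|^2\ge P^c\,\|w(0)\|_{\dot H^s}^2 .
\]
Put $T=\tau_*/\mu^2\lessapprox2^{4n}$. We have $\|\mu w(0)\|_{\dot H^s}\ge2^{-n-Cq}$ and $\|\mu w(0)\|_{H^{\max(s,1)}}\lessapprox2^{-n}$. At time $0$, the correction due to $\Phi$ is $\lessapprox2^{-3n}$ in $H^{\max(s,1)}$. At time $T$, it is $\lessapprox2^{-3n}$ in $H^1$. The same bound holds in $H^s$ for its restriction to $S$, because $k_z\lessapprox1$. Both corrections are negligible. Since all the $k_z$ are at least $M$, we also have $\|u(0)\|_{H^s}\le2\|u(0)\|_{\dot H^s}$. As $2^q$ is a fixed power of $P$, Proposition \ref{main} follows. \qed

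\subsection{End of the proof of Theorem \ref{inst}}

Let $0<\epsilon\le1$ and $\cK\ge2$, and recall that $\lambda=1+2|\ln\epsilon|$. We take
\[
D=\lceil C_2\log_2(\cK\lambda)\rceil,\qquad n=\lceil C_1D+\log_2(1/\epsilon)\rceil .
\]
If $C_2=C_2(s)$ is large, then $D\ge C_1$, $n\le P=2^D$ and $P^{c_1}\ge2^{s+1}\cK$. Proposition \ref{main} gives a solution $u$ with $\|u(0)\|_{H^s}\le\epsilon$ and
\[
T\le16P^{5C_1}\epsilon^{-4}\le(\cK\lambda)^{C_s}\epsilon^{-4}.
\]
Let $j\ge1$ be the largest integer such that $j^{s+1}\|u(0)\|_{H^s}\le\epsilon$. Then $j^{s+1}\|u(0)\|_{H^s}\ge2^{-s-1}\epsilon$. The function $\tilde u(t,x)=j\,u(j^2t,jx)$ also solves \eqref{eq0}. This dilation multiplies the $\dot H^s$ norm by $j^{s+1}$, and the $H^s$ norm by at most $j^{s+1}$. Therefore
\[
2^{-s-2}\epsilon\le\|\tilde u(0)\|_{H^s}\le\epsilon,\qquad\|\tilde u(T/j^2)\|_{H^s}\ge2^{-s-1}P^{c_1}\epsilon\ge\cK\epsilon .
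\]
This proves the theorem. \qed

\section{Comparison with the NLS equation and open problems}\label{s6}

The computation of Proposition \ref{nf} also applies to the cubic Schr\"odinger equation. There the intermediate index $k$ runs over all of $\Z$. The coefficient of a nontrivial resonance is then a multiple of $\sum_{i,j}(b_j-a_i)=0$, in agreement with integrability. The Szeg\H{o} projector deletes the terms with $k<0$, and \eqref{coef} measures what is lost. The instability of Theorem \ref{inst} comes entirely from these missing terms.

Two questions are not settled here. First, the exponents $c_s$ and $C_s$ in our theorems are different, so the exact power of $|\ln\epsilon|$ is not determined for $\alpha<2$. Second, the solution in Theorem \ref{inst} depends on $\cK$. We do not know whether \eqref{eq0} has a single orbit which is unbounded in $H^s$.

\end{document}
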